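\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\title{Smoothability of homeomorphisms without compact invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a homeomorphism without compact invariant sets, on a manifold of dimension other than four, is conjugate to a real-analytic diffeomorphism whenever it is isotopic to a diffeomorphism. We also show that each orientation preserving fixed point free homeomorphism of the plane is conjugate to the real part of a holomorphic automorphism of $\C^2$ with Jacobian one.
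\end{abstract}

\maketitle

\section{Introduction}\label{S: introduction}

In this paper we decide which homeomorphisms without compact invariant sets are conjugate to diffeomorphisms, in each dimension other than four. The answer is that there is no dynamical obstruction, and that the diffeomorphism can be taken to be real-analytic.

Manifolds are Hausdorff, second countable and without boundary, and \emph{smooth} means $C^\infty$. Homeomorphisms $f$ and $g$ are \emph{conjugate} if $g=hfh^{-1}$ for some homeomorphism $h$. We say that $f$ is \emph{non-trapping} if there is no nonempty compact set $K$ with $f(K)=K$.

The \emph{smoothing problem} asks which homeomorphisms are conjugate to diffeomorphisms of a given regularity. It goes back to Denjoy \cite{De1932}, who found $C^1$ diffeomorphisms of the circle that are not conjugate to $C^2$ diffeomorphisms. Harrison \cite{Ha1975} showed that on surfaces the classes $C^r$ and $C^{r+1}$ differ in this way for every $r$. For flows on compact surfaces, taken up to topological equivalence, the problem was solved by Gutierrez \cite{Gu1986}, and there the obstruction lies in the minimal sets.

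The simplest non-trapping maps are those that act properly discontinuously. For these the smoothing problem reduces to smoothing the quotient manifold. Most non-trapping maps are not of this kind, even in the plane. A \emph{Brouwer homeomorphism} is a fixed point free homeomorphism of $\R^2$ that preserves orientation. Brouwer homeomorphisms are non-trapping, but their orbit spaces are Hausdorff only for conjugates of translations. They need not embed in flows \cite{BeLe2003}, they need not have closed invariant lines \cite{BrSlTr1988}, and they admit no Borel classification \cite{Le2001}. Other non-trapping maps have dense orbits, as do the cylinder maps of Besicovitch \cite{Be1951}. Each minimal homeomorphism of a noncompact manifold is also non-trapping. We have found no general smoothing theorem for such maps in the literature, not even one asserting that every Brouwer homeomorphism is conjugate to a $C^1$ diffeomorphism.

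Our first theorem covers all these examples.

\begin{theorem}\label{T: main}
Let $f$ be a non-trapping homeomorphism of a real-analytic manifold $M$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\dim M\leq 3$;
\item[(ii)] $\dim M\geq 5$ and $f$ is isotopic to a smooth diffeomorphism;
\item[(iii)] $f$ is a $C^r$ diffeomorphism, where $1\leq r\leq\infty$.
\end{enumerate}
Then there is a homeomorphism $h$ of $M$ such that $hfh^{-1}$ is a real-analytic diffeomorphism. Given a compatible metric $d$ on $M$ and a positive continuous function $\varepsilon$, we can arrange that $d(h(x),x)<\varepsilon(x)$ for each point $x$. In case \textup{(iii)} we can take $h$ to be a $C^r$ diffeomorphism.
\end{theorem}

A homeomorphism that is conjugate to a smooth diffeomorphism is itself a diffeomorphism for some smooth structure, and each smooth structure contains a real-analytic one. Hence the theorem gives a criterion. In dimensions other than four, a non-trapping homeomorphism of $M$ is conjugate to a real-analytic diffeomorphism of some manifold if and only if it is isotopic to a diffeomorphism for some smooth structure on $M$. For arbitrary homeomorphisms in low dimensions, the theorem locates every obstruction to smoothing.

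\begin{corollary}\label{C: minimal}
Let $f$ be any homeomorphism of a real-analytic manifold $M$ of dimension at most three, and let $\Lambda$ be the closure of the union of its compact minimal sets. Then $f$ is conjugate, by a homeomorphism that fixes $\Lambda$ pointwise, to a map that is a real-analytic diffeomorphism of $M\setminus\Lambda$.
\end{corollary}

For Brouwer homeomorphisms we obtain much more rigid models.

\begin{theorem}\label{T: Brouwer}
Each Brouwer homeomorphism is conjugate to the restriction to $\R^2$ of a holomorphic automorphism $F$ of $\C^2$ such that $F(\R^2)=\R^2$ and $\det DF=1$.
\end{theorem}

Thus each property of Brouwer homeomorphisms that is invariant under conjugacy, including those listed above, already occurs for an area preserving map that is entire and has an entire inverse.

Both proofs rest on one fact: on a given compact set, each small perturbation of a non-trapping map coincides with a conjugate of that map. The linear counterpart is the solvability of the cohomological equation on compact sets; see \cite[Section 6.4]{DuHo1972} for vector fields and \cite{BeLy1998} for the Abel equation of a map. The nonlinear statement allows us to replace approximation by conjugation, one compact set at a time. Passing to a limit of conjugates is a device familiar from Anosov and Katok \cite{AnKa1970}, and Berger \cite{Be2024} has used such limits to obtain analytic maps. In our case the conjugating maps themselves converge.

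We prove the statement about compact sets in Section~\ref{S: compact}, and deduce Theorem~\ref{T: main} in Sections~\ref{S: smooth} and~\ref{S: mainProof}. Theorem~\ref{T: Brouwer} is proved in Sections~\ref{S: area} and~\ref{S: BrouwerProof}. In Section~\ref{S: examples} we show that the hypotheses of Theorem~\ref{T: main} cannot simply be dropped, and we state the case that we leave open.

\section{Conjugacy on compact sets}\label{S: compact}

By Grauert's theorem \cite{Gr1958} we may assume that $M$ is a closed real-analytic submanifold of some $\R^q$. Let $\Omega$ be an open tubular neighbourhood of $M$, with normal projection $\pi:\Omega\to M$. The map $\pi$ is real-analytic and its fibres are convex.

By a $C^0$ diffeomorphism we mean a homeomorphism. Given a compact set $L$ and $0\leq r\leq\infty$, let $G^r(L)$ be the group of $C^r$ diffeomorphisms of $M$ that equal the identity outside $L$, with the $C^r$ topology.

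\begin{lemma}\label{L: exit}
If $f$ is non-trapping and $S$ is compact, then there is a positive integer $N$ such that
\begin{equation}\label{E: exit}
S\cap f(S)\cap\dots\cap f^N(S)=\emptyset.
\end{equation}
\end{lemma}
\begin{proof}
Otherwise $A=\bigcap_{n\geq0}f^n(S)$ is nonempty and compact, and $f^{-1}(A)\subset A$. Then $\bigcap_{n\geq 0}f^{-n}(A)$ is a nonempty compact invariant set.
\end{proof}

Suppose that a homeomorphism $f$ satisfies \eqref{E: exit}, and that $\chi$ is a function that vanishes outside $S$. For any function $E$, the finite sum
\begin{equation}\label{E: sum}
H=\sum_{j=0}^{N-1}\Bigl(\prod_{i=0}^{j}\chi\circ f^{-i}\Bigr)\,E\circ f^{-j}
\end{equation}
satisfies
\begin{equation}\label{E: linear}
H=\chi\cdot(E+H\circ f^{-1}),
\end{equation}
because the product with $j=N$ vanishes identically.

To handle homeomorphisms we use the following form of the deformation theorem of Edwards and Kirby \cite[Theorem 5.1]{EdKi1971}.

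\begin{theorem}\label{T: EK}
Let $C\subset U$ and $D\subset V$ be subsets of $M$, where $C$ is compact, $D$ is closed, and $U$ and $V$ are open. Consider the embeddings $v:U\to M$ that equal the identity on $U\cap V$, with the compact-open topology. To each such $v$ near the inclusion one can assign a homeomorphism $\widetilde v$ of $M$, supported in a fixed compact subset of $U$, such that $\widetilde v=v$ on $C$ and $\widetilde v=\id$ on $D$. The assignment is continuous, and it takes the inclusion to the identity.
\end{theorem}

The next proposition is the main result of this section.

\begin{proposition}\label{P: local}
Let $f$ be a non-trapping $C^r$ diffeomorphism of $M$, where $0\leq r\leq\infty$, and let $K$ be compact. There is a compact set $L\supset K$ with the following property. Suppose that $g$ is a $C^r$ map from a neighbourhood of $L$ to $M$, injective if $r=0$, which is sufficiently $C^r$ close to $f$ on $L$. Then there is an element $u_g$ of $G^r(L)$ such that
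\[
u_gfu_g^{-1}=g\quad\text{on }K.
\]
Moreover, $u_g$ depends continuously on $g$, and $u_f=\id$.
\end{proposition}
\begin{proof}
Let $K'$ be a compact neighbourhood of $K$. Choose a smooth function $\chi:M\to[0,1]$, with compact support $S$, that equals $1$ on $f(K')$. Let $L$ be a compact neighbourhood of $S\cup f^{-1}(S)$, and let $N$ satisfy \eqref{E: exit}. It suffices to find $u$ in $G^r(L)$, depending continuously on $g$ and equal to the identity when $g=f$, such that $uf=gu$ on a fixed neighbourhood of $K$. Indeed, this neighbourhood contains $u^{-1}(K)$ when $u$ is near the identity.

Suppose first that $r\geq1$. For a map $u$ near the identity, define
\[
T(u)(y)=\pi\bigl((1-\chi(y))\,y+\chi(y)\,guf^{-1}(y)\bigr)
\]
for $y$ in $S$, and $T(u)(y)=y$ elsewhere. If $g=f$ then $T(\id)=\id$. Composition is continuous in the $C^r$ topology. Therefore, for $g$ near $f$, the maps $T^k(\id)$ with $k\leq N+2$ are defined, depend continuously on $g$, and are $C^r$ close to the identity. In particular they belong to $G^r(L)$.

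The value $T(u)(y)$ depends on $u$ only through $u(f^{-1}(y))$, and it does not depend on $u$ at all if $y\notin S$. By \eqref{E: exit}, one of the points $y,f^{-1}(y),\dots,f^{-N}(y)$ lies outside $S$. Hence $T^{N+1}(u)$ is independent of $u$. It follows that $u=T^{N+1}(\id)$ satisfies $T(u)=u$. Evaluating this equation on $f(K')$, where $\chi=1$, gives $uf=gu$ on $K'$.

Now suppose that $r=0$. Let $\tau$ be the function \eqref{E: sum} with $E=1$. It is continuous, $0\leq\tau\leq N$, and by \eqref{E: linear} we have $\tau(f(x))=\tau(x)+1$ for $x$ in $K'$. Let $m=2N+1$. Choose open neighbourhoods $O_0,\dots,O_m$ of $K$ with $O_0\subset K'$ and $\overline{O_{k+1}}\subset O_k$, and define
\[
A_k=\{x\in O_k\,:\,\tau(x)<k/2\}.
\]
Then $A_0=\emptyset$ and $A_m=O_m$. We construct by induction maps $u_k$ in $G^0(L)$ such that $u_kf=gu_k$ on $A_k$. Each will be continuous in $g$ and equal to the identity when $g=f$.

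Let $u_0=\id$. Given $u_k$, consider the embedding $v=u_k^{-1}gu_kf^{-1}$ of $U=f(O_k)$, which is near the inclusion. Define
\[
C=f\bigl(\overline{O_{k+1}}\bigr),\qquad D=\{\tau\leq (k+1)/2\},\qquad V=\{\tau<k/2+1\}.
\]
Since $U\cap V=f(A_k)$, the map $v$ is the identity on $U\cap V$. Apply Theorem~\ref{T: EK}, and let $u_{k+1}=u_k\widetilde v$. If $x\in A_{k+1}$ then $x\in D$ and $f(x)\in C$, so
\[
u_{k+1}f(x)=u_kvf(x)=gu_k(x)=gu_{k+1}(x).
\]
This completes the induction, and we take $u=u_m$.
\end{proof}

We shall apply Proposition~\ref{P: local} infinitely many times, and the next lemma takes care of convergence.

\begin{lemma}\label{L: limit}
Suppose that maps $h_0=\id$ and $h_{n+1}=u_nh_n$ are constructed inductively. Suppose that at stage $n$ a compact set $L_n$ is specified, after which $u_n$ can be chosen in any given neighbourhood of the identity in $G^r(L_n)$. Then the choices can be made so that $(h_n)$ converges to a $C^r$ diffeomorphism $h$ with $d(h(x),x)<\varepsilon(x)$ for each $x$. Furthermore, $(h_nfh_n^{-1})$ converges locally uniformly to $hfh^{-1}$ for each homeomorphism $f$.
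\end{lemma}
\begin{proof}
The $\R^q$-valued maps $h_{n+1}-h_n$ and $h_{n+1}^{-1}-h_n^{-1}$ are supported in the compact sets $h_n^{-1}(L_n)$ and $L_n$, and they tend to $0$ in the $C^r$ topology as $u_n$ tends to the identity. Choose $u_n$ so that both have $C^{\min(r,n)}$ norm less than $2^{-n}$, and so that $d(h_{n+1}(x),h_n(x))\leq 2^{-n-2}\varepsilon(x)$ for each $x$. Since $M$ is closed in $\R^q$, the sequences $(h_n)$ and $(h_n^{-1})$ converge to mutually inverse $C^r$ maps of $M$. The remaining assertions follow.
\end{proof}

\section{From homeomorphisms to diffeomorphisms}\label{S: smooth}

We need the following facts from smoothing theory. In dimensions at least five, part (a) is the theorem that concordance implies isotopy \cite[Essay I, Theorem 4.1]{KiSi1977}. In dimensions at most three, both parts belong to the classical uniqueness theory of smooth structures; see \cite{Mo1952,Mu1960} and \cite[Essay V, Section 5]{KiSi1977}.

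\begin{theorem}\label{T: smoothing}
Let $\varphi:X\to X'$ be a homeomorphism between smooth manifolds of dimension other than four.
\begin{enumerate}
\item[(a)] Suppose that $\varphi$ is isotopic to a smooth diffeomorphism by an isotopy that is stationary near a closed set $A$. Then, given a compatible metric $d$ on $X'$ and a positive continuous function $\varepsilon$ on $X$, there is such an isotopy $(\varphi_t)$ with $d(\varphi_t(x),\varphi(x))<\varepsilon(x)$ for all $t$ and $x$.
\item[(b)] If $\dim X\leq3$ then $\varphi$ is isotopic to a smooth diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{P: smooth}
In cases \textup{(i)} and \textup{(ii)} of Theorem~\ref{T: main} there is a homeomorphism $h$, with $d(h(x),x)<\varepsilon(x)$ for each $x$, such that $hfh^{-1}$ is a smooth diffeomorphism.
\end{proposition}
\begin{proof}
Let $\emptyset=K_0,K_1,K_2,\dots$ be compact sets that exhaust $M$, each contained in the interior of the next. We construct conjugates $f_n=h_nfh_n^{-1}$ such that $f_n$ is isotopic to a smooth diffeomorphism by an isotopy that is stationary near $K_n$. The map $f_0=f$ has this property, by hypothesis or by Theorem~\ref{T: smoothing}(b).

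Given $f_n$, which is again non-trapping, apply Proposition~\ref{P: local} with $r=0$ to $f_n$ and $K_{n+2}$. By Theorem~\ref{T: smoothing}(a) there is an isotopy $(g_t)$, as close to $f_n$ as we please and stationary near $K_n$, from $g_0=f_n$ to a smooth diffeomorphism $g_1$. Let $v_t=u_{g_t}$. This is a continuous path with $v_0=\id$, and $v_tf_nv_t^{-1}=g_t$ on $K_{n+2}$.

Define $h_{n+1}=v_1h_n$, so that $f_{n+1}=v_1f_nv_1^{-1}$. The path
\[
t\mapsto g_1g_t^{-1}\,v_tf_nv_t^{-1}
\]
is an isotopy from $g_1$ to $f_{n+1}$, and it is constantly equal to $g_1$ on $K_{n+2}$. Hence $f_{n+1}$ has the required property. Notice also that $f_{n+1}=g_1=f_n$ on $K_n$.

By Lemma~\ref{L: limit} we can make $(h_n)$ converge to a homeomorphism $h$ that satisfies the stated bound. For each $n$, the homeomorphism $hfh^{-1}$ coincides on $K_n$ with $f_n$, and so with a smooth diffeomorphism. It is therefore a smooth diffeomorphism.
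\end{proof}

\section{Proof of Theorem~\ref{T: main}}\label{S: mainProof}

Let $D(\rho)$ and $B(\rho)$ be the closed balls of radius $\rho$ about the origin in $\R^q$ and $\C^q$. A holomorphic map is \emph{real} if it takes real points to real points. The next lemma is due to Whitney \cite{Wh1934}.

\begin{lemma}\label{L: Whitney}
Let $\varphi$ be a compactly supported $C^r$ function on $\R^q$. As $\lambda\to\infty$, the real entire functions
\[
\varphi_\lambda(z)=c\,\lambda^{q/2}\int_{\R^q}\varphi(w)\exp\Bigl(-\lambda\sum_j(z_j-w_j)^2\Bigr)\,dw,
\]
where $c$ normalizes the Gaussian kernel, converge to $\varphi$ in the $C^r$ topology on $\R^q$. If $\varphi$ vanishes on $D(2\rho)$, where $\rho>0$, then they converge uniformly to $0$ on $B(\rho)$.
\end{lemma}
\begin{proof}
The first assertion is standard. If $z=x+iy$ lies in $B(\rho)$ and $|w|\geq2\rho$, then the real part of $\sum_j(z_j-w_j)^2$ is
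\[
|x-w|^2-|y|^2\geq(2\rho-|x|)^2-\rho^2+|x|^2=\rho^2+2(\rho-|x|)^2\geq\rho^2.
\]
The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
By Proposition~\ref{P: smooth}, it suffices to treat case (iii). Let $K_0=\emptyset$, and let $K_n=M\cap D(3n)$ for $n\geq1$. We construct conjugates $f_n=h_nfh_n^{-1}$ and real entire maps $P_n:\C^q\to\C^q$ such that
\begin{equation}\label{E: match}
P_n(K_n)\subset\Omega\quad\text{and}\quad f_n=\pi P_n\text{ on }K_n.
\end{equation}
Begin with $f_0=f$ and $P_0=0$.

Given $f_n$ and $P_n$, let $L$ be the compact set that Proposition~\ref{P: local} assigns to $f_n$ and $K_{n+1}$. Choose a smooth function $\theta:M\to[0,1]$ that is supported in $K_n$ and equals $1$ near $M\cap D(2n)$. (When $n=0$ take $\theta=0$, and ignore the conditions on $D(2n)$ and $B(n)$.) Define
\[
Q=f_n+\theta\,(P_n-f_n).
\]
The fibres of $\pi$ are convex, so \eqref{E: match} implies that $Q(M)\subset\Omega$ and $\pi Q=f_n$ throughout $M$. The map $Q-P_n$ vanishes near $M\cap D(2n)$. Hence there is a compactly supported $C^r$ map $\varphi:\R^q\to\R^q$ that vanishes on $D(2n)$ and equals $Q-P_n$ on a neighbourhood of $L$ in $M$.

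Let $P_{n+1}=P_n+\varphi_\lambda$. By Lemma~\ref{L: Whitney}, as $\lambda\to\infty$ the map $P_{n+1}$ tends to $P_n$ uniformly on $B(n)$, and $g=\pi P_{n+1}$ tends to $f_n$ in the $C^r$ topology on $L$. For large $\lambda$ we can therefore define $h_{n+1}=u_gh_n$. Then \eqref{E: match} holds for $n+1$, and $u_g$ is as close to the identity as we please.

We choose the parameters $\lambda$ so large that Lemma~\ref{L: limit} applies and $(P_n)$ converges locally uniformly on $\C^q$ to an entire map $P$. We also make each sum $\sum_{k\geq n}\sup_{B(k)}|P_{k+1}-P_k|$, for $n\geq 1$, smaller than the distance from the compact set $P_n(M\cap D(n))$ to the complement of $\Omega$. Then $P(M)\subset\Omega$. Passing to the limit in \eqref{E: match} gives $hfh^{-1}=\pi P$. This map is real-analytic, and it is a $C^1$ diffeomorphism, so its inverse is also real-analytic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: minimal}]
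Each nonempty compact invariant set contains a compact minimal set, so $f$ is non-trapping on $M\setminus\Lambda$. We may assume that $\Lambda$ is nonempty. Apply Theorem~\ref{T: main} to $M\setminus\Lambda$, with the metric of $M$ and with $\varepsilon(x)=\frac12\dist(x,\Lambda)$. The resulting map $h$ also satisfies $d(h^{-1}(y),y)\leq\dist(y,\Lambda)$. Hence $h$ and $h^{-1}$ both extend continuously by the identity on $\Lambda$.
\end{proof}

As an illustration, consider a cylinder map $(x,y)\mapsto(x+\alpha,y+\varphi(x))$ of $\R/\mathbb{Z}\times\R$, where $\alpha$ is irrational and $\varphi$ is merely continuous. If the map has a nonempty compact invariant set, then $\varphi$ is a coboundary by the theorem of Gottschalk and Hedlund \cite{GoHe1955}, and the map is conjugate to a rotation. Otherwise Theorem~\ref{T: main} applies. Thus every such map is conjugate to a real-analytic diffeomorphism of the cylinder.

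\section{Area preserving Brouwer homeomorphisms}\label{S: area}

From now on, area preserving maps are understood to preserve orientation as well. In this section we conjugate a Brouwer homeomorphism to a smooth area preserving diffeomorphism.

We begin with an approximation lemma. For compactly supported maps it is a known result of Oh and Sikorav; see \cite{Mu2014}. We need control at infinity, so we give a proof.

\begin{lemma}\label{L: area}
Let $\varphi:(X,\omega)\to(X',\omega')$ be an area preserving homeomorphism between smooth surfaces with area forms. Given a compatible metric $d$ on $X'$ and a positive continuous function $\varepsilon$ on $X$, there is a smooth diffeomorphism $\psi:X\to X'$ such that $\psi^*\omega'=\omega$ and $d(\psi(x),\varphi(x))<\varepsilon(x)$ for each $x$.
\end{lemma}
\begin{proof}
Using the vertices, edges and faces of a fine triangulation, cover $X$ by a locally finite collection of relatively compact open discs $D_i$, divided into three families, each of which consists of disjoint discs. Take the discs so small that $d(\varphi(x),\varphi(y))<\varepsilon(x)/2$ and $\varepsilon(y)<2\varepsilon(x)$ whenever $x$ and $y$ are joined by a chain of at most six of them. Let $(\rho_i)$ be a smooth partition of unity, with $\rho_i$ compactly supported in $D_i$.

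Let $(\sigma_j)$ be a smooth partition of unity on $X'$ by nonzero functions with small compact supports, and define
\[
\rho_i'=\sum_j\frac{\int\sigma_j\,(\rho_i\circ\varphi^{-1})\,\omega'}{\int\sigma_j\,\omega'}\;\sigma_j.
\]
These functions are smooth and nonnegative, their sum is $1$, and $\int\rho_i'\omega'=\int\rho_i\omega$.

By Theorem~\ref{T: smoothing} there is an orientation preserving smooth diffeomorphism $\psi_0$ within $\varepsilon/4$ of $\varphi$. If $\psi_0$ is close enough to $\varphi$ and the supports of the $\sigma_j$ are small enough, then each form $\nu_i=\psi_0^*(\rho_i'\omega')$ is compactly supported in $D_i$. It has the same integral as $\omega_i=\rho_i\omega$, and the sum of the $\nu_i$ is $\nu=\psi_0^*\omega'$.

Starting from $\omega$, add $\frac12(\nu_i-\omega_i)$ for all discs of the first family, then for the second, and then for the third. This gives $\frac12(\omega+\nu)$. Repeating the three steps gives $\nu$. Each form that occurs is at least $\frac12\omega$ or at least $\frac12\nu$, so it is an area form. In each disc of the relevant family, consecutive forms differ by a compactly supported form of integral zero. By Moser's argument \cite{Mo1965}, they are related by a diffeomorphism supported in those discs. Composing the six diffeomorphisms, we obtain $\theta$ with $\theta^*\nu=\omega$. The map $\psi=\psi_0\theta$ has the required properties.
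\end{proof}

We use one fact from Brouwer theory (see \cite{Gu1994}): each point of the plane lies in an open disc whose iterates under a given Brouwer homeomorphism are pairwise disjoint. We call such a disc \emph{wandering}. A compact set $K$ is covered by finitely many wandering discs, say $m_K$ of them, so each orbit visits $K$ at most $m_K$ times. In particular, Brouwer homeomorphisms are non-trapping.

In the next proof we extend an atlas one chart at a time without shrinking the earlier charts, as Koch and Puppe \cite{KoPu1968} do for manifolds without a countable base.

\begin{proposition}\label{P: area}
Each Brouwer homeomorphism $f$ is conjugate to a smooth area preserving diffeomorphism of $\R^2$.
\end{proposition}
\begin{proof}
Cover the plane by bounded wandering discs $W_1,W_2,\dots$, and let $\mu_i$ be Lebesgue measure on $W_i$, normalized to have mass one. The measure
\[
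\mu=\sum_{i\geq1}2^{-i}\sum_{n\in\mathbb{Z}}(f^n)_*\mu_i
\]
is invariant. It has infinite mass, full support and no atoms, and $\mu(K)\leq m_K$ for each compact set $K$. By the theorem of Oxtoby and Ulam, in the form given by Berlanga and Epstein \cite{BeEp1983}, a measure on $\R^2$ with these properties is the image of Lebesgue measure under a homeomorphism. We may therefore assume that $f$ preserves Lebesgue measure.

An \emph{area atlas} on an open subset of the plane is a smooth atlas whose charts are area preserving homeomorphisms onto open subsets of $\R^2$. It determines a smooth structure and a smooth area form, and the associated measure is Lebesgue measure. The atlas is \emph{invariant} if its domain is invariant and $f$ is a diffeomorphism for this structure.

Cover the plane by bounded wandering discs $V_1,V_2,\dots$ for the new map $f$, and let $U_k$ be the union of all iterates of $V_1,\dots,V_k$. Suppose that we have an invariant area atlas on $U_k$, beginning with $U_0=\emptyset$. Let $W=V_{k+1}\cap U_k$. Apply Lemma~\ref{L: area} to the identity map from $W$ with this atlas to $W$ with its usual structure, taking $\varepsilon(x)=\frac12\dist(x,\R^2\setminus W)$. As in the proof of Corollary~\ref{C: minimal}, the resulting map $\psi$ extends by the identity to a homeomorphism of the plane, and the extension is area preserving. Its restriction to $V_{k+1}$ is a chart compatible with the atlas on $U_k$.

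The charts $\psi f^{-n}$ on $f^n(V_{k+1})$, for $n$ in $\mathbb{Z}$, have pairwise disjoint domains. By invariance, each is compatible with the atlas on $U_k$. Adding them gives an invariant area atlas on $U_{k+1}$.

The union of these atlases is an invariant area atlas on the whole plane. By Lemma~\ref{L: area} again, there is an area preserving diffeomorphism from the plane with this atlas to the usual plane. It conjugates $f$ to a smooth area preserving diffeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{T: Brouwer}}\label{S: BrouwerProof}

In this section $M=\R^2$, and $X_H$ denotes the Hamiltonian vector field of a function $H$. We first adapt Proposition~\ref{P: local} to area preserving maps.

\begin{lemma}\label{L: Hamiltonian}
Let $f$ be a smooth non-trapping area preserving diffeomorphism of $\R^2$, and let $K$ be compact. There is a compact set $L$ such that each smooth area preserving diffeomorphism $g$ that is sufficiently $C^\infty$ close to $f$ on $L$ equals $ufu^{-1}$ on $K$, for some area preserving $u$ in $G^\infty(L)$. We can choose $u$ to tend to the identity as $g$ tends to $f$ on $L$.
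\end{lemma}
\begin{proof}
Let $K_1$ be a compact neighbourhood of $K$, and $K_2$ a compact neighbourhood of $K_1$. Choose $\rho$ such that $f(K_2)$ lies in the interior of $D(\rho)$. Let $S=D(2\rho)$, and let $L$ be a compact neighbourhood of $S\cup f^{-1}(S)$. Choose a smooth function $\chi$, supported in $S$, that equals $1$ on $D(\rho)$.

The map $gf^{-1}$ is close to the identity on $S$, so it is given there by a small generating function (see \cite[Chapter 9]{McSa1998}). Cutting off this function, we obtain a $C^\infty$ small Hamiltonian $E_t$, supported in $S$, whose flow $(e_t)$ satisfies $e_1=gf^{-1}$ on $D(\rho)$. Let $g_t=e_tf$. Then $g_0=f$, and $g_1=g$ on $K_2$.

Let $N$ satisfy \eqref{E: exit} for $f$. By compactness, it also satisfies \eqref{E: exit} for each $g_t$ when $g$ is near $f$. Formula \eqref{E: sum} then provides a $C^\infty$ small Hamiltonian $H_t$, supported in $S$, such that
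\[
H_t=E_t+H_t\circ g_t^{-1}\quad\text{on }D(\rho).
\]
Let $(u_t)$ be its flow. Fix $x$ in $K_1$. If $g$ is near $f$, then $u_t(x)$ stays in $K_2$, and the curve $b(t)=g_tu_t(x)$ stays in the interior of $D(\rho)$. Since $g_t$ is area preserving,
\[
b'(t)=X_{E_t+H_t\circ g_t^{-1}}(b(t))=X_{H_t}(b(t)).
\]
As $b(0)=f(x)$, we deduce that $b(t)=u_tf(x)$. Hence $gu_1=u_1f$ on $K_1$. Finally, $K_1$ contains $u_1^{-1}(K)$ when $g$ is near $f$, so we can take $u=u_1$.
\end{proof}

Let $\mathcal{P}$ be the group of real polynomial automorphisms of $\C^2$ with Jacobian $1$. The next lemma comes from the method of Anders\'en and Lempert \cite{AnLe1992}. Its first assertion is due to Turaev \cite{Tu2003}, and statements like the second appear in work on Carleman approximation \cite{DeWo2022,KuWo2018}.

\begin{lemma}\label{L: polynomial}
Each smooth area preserving diffeomorphism $e$ of $\R^2$ is the limit, in the $C^\infty$ topology on compact sets, of a sequence $(\Phi_k)$ in $\mathcal{P}$. If $e$ is the identity on $D(3\rho)$, where $\rho>0$, then we can arrange that $(\Phi_k)$ and $(\Phi_k^{-1})$ converge uniformly to the identity on $B(\rho)$.
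\end{lemma}
\begin{proof}
We prove the second assertion. The first is proved in the same way, ignoring the complex balls, once $e$ has been composed with an affine map so that $e(0)=0$ and $De(0)=\id$.

Fix a closed disc $\Delta$ in $\R^2$. The maps $e_t(x)=t^{-1}e(tx)$, with $e_0=\id$, form a smooth area preserving isotopy from the identity to $e$, which is stationary on $D(3\rho)$. It is generated by a Hamiltonian $H_t$ that vanishes on $D(3\rho)$. Cut off $H_t$ outside a large disc whose interior contains all the sets $e_t(\Delta)$.

Apply Lemma~\ref{L: Whitney} to $H_t$, take a Taylor polynomial of high degree, and approximate the result by a function that is piecewise constant in $t$. We obtain a real polynomial Hamiltonian that is $C^\infty$ close to $H_t$ on the large disc and is small on $B(3\rho/2)$. Its holomorphic flow exists up to time one on a complex neighbourhood of $\Delta\cup B(5\rho/4)$. The time one map is $C^\infty$ close to $e$ on $\Delta$, and is close to the identity on $B(5\rho/4)$.

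Each real polynomial in two variables is a real linear combination of powers of real linear forms. The Hamiltonian flow of such a power consists of shears, which belong to $\mathcal{P}$. By the product formula for the flow of a sum of vector fields (see \cite[Section 4.8]{Fo2017}), the time one map is a uniform limit of elements $\Phi$ of $\mathcal{P}$ on a smaller complex neighbourhood of $\Delta\cup B(5\rho/4)$. Cauchy's estimates give $C^\infty$ convergence on $\Delta$.

If $\Phi$ is close to the identity on $B(5\rho/4)$, then the image of this ball contains $B(\rho)$, by a degree argument. Hence $\Phi^{-1}$ is close to the identity on $B(\rho)$. To finish, let $\Delta$ exhaust the plane.
\end{proof}

To obtain an automorphism in the limit we must control a map and its inverse together. We do so by working with the two alternately.

\begin{proof}[Proof of Theorem~\ref{T: Brouwer}]
By Proposition~\ref{P: area} we may assume that $f$ is smooth and area preserving. By Lemmas~\ref{L: Hamiltonian} and~\ref{L: polynomial} we may also assume that $f$ coincides on $D(3)$ with an element $F_0$ of $\mathcal{P}$. Let $f_0=f$ and $\rho_0=1$.

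We construct smooth area preserving conjugates $f_n=h_nfh_n^{-1}$, elements $F_n$ of $\mathcal{P}$, and radii $\rho_n$. Write $a_n=f_n$ and $A_n=F_n$ when $n$ is even, and $a_n=f_n^{-1}$ and $A_n=F_n^{-1}$ when $n$ is odd. The inductive hypothesis is that
\begin{equation}\label{E: alternate}
a_n=A_n\quad\text{on }D(3\rho_n).
\end{equation}

Choose $\rho_{n+1}\geq\rho_n+1$ such that $A_n(B(\rho_n))\subset B(\rho_{n+1}-1)$. Let $K$ be a compact neighbourhood of $a_n^{-1}(D(3\rho_{n+1}))$ in $\R^2$. Apply Lemma~\ref{L: polynomial} to $A_n^{-1}a_n$, which is the identity on $D(3\rho_n)$, and then apply Lemma~\ref{L: Hamiltonian} to $a_n$ and $K$. We obtain $\Phi$ in $\mathcal{P}$, and an area preserving diffeomorphism $u$ with support in a fixed compact set and as close to the identity as we please, such that
\[
ua_nu^{-1}=A_n\Phi\quad\text{on }K,
\]
and such that $|A_n\Phi-A_n|\leq2^{-n}$ and $|\Phi^{-1}-\id|\leq2^{-n}$ on $B(\rho_n)$.

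Define $h_{n+1}=uh_n$ and $A_{n+1}=(A_n\Phi)^{-1}$. Then $a_{n+1}=ua_n^{-1}u^{-1}$. When $u$ is near the identity, this map takes $D(3\rho_{n+1})$ into $K$, so \eqref{E: alternate} holds for $n+1$. We also have
\[
|A_{n+1}^{-1}-A_n|\leq2^{-n}\quad\text{on }B(\rho_n),
\]
and consequently $A_{n+1}^{-1}(B(\rho_n))\subset B(\rho_{n+1})$. For $n\geq1$, the same inclusion at the previous stage gives
\[
|A_{n+1}-A_n^{-1}|=|\Phi^{-1}A_n^{-1}-A_n^{-1}|\leq2^{-n}\quad\text{on }B(\rho_{n-1}).
\]

The last two estimates say that, on $B(\rho_{n-1})$, the map $F_{n+1}$ is within $2^{-n}$ of $F_n$, and $F_{n+1}^{-1}$ is within $2^{-n}$ of $F_n^{-1}$. Hence $(F_n)$ and $(F_n^{-1})$ converge locally uniformly on $\C^2$. The limits are mutually inverse real entire maps $F$ and $F^{-1}$, and $\det DF=1$. By Lemma~\ref{L: limit} we can make $(h_n)$ converge to a diffeomorphism $h$. Letting $n$ tend to infinity through even values in \eqref{E: alternate}, we conclude that $hfh^{-1}=F$ on $\R^2$.
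\end{proof}

\section{Necessity of the hypotheses}\label{S: examples}

The non-trapping hypothesis cannot be omitted from any case of Theorem~\ref{T: main}. For case (iii) this is shown by the examples of Denjoy and Harrison. For cases (i) and (ii), take a homeomorphism of a closed ball of dimension at least two that fixes the boundary and has infinite topological entropy, and extend it by the identity. The extension is isotopic to the identity. It is not conjugate to a locally Lipschitz map, because such a map has finite entropy on each compact invariant set.

Case (i) does not extend to dimension four, as the following example shows. We refer to \cite{FrQu1990} for the facts that we use. Let $Q$ be the connected sum of $S^1\times S^3$ with Freedman's $E_8$ manifold. Its Kirby--Siebenmann invariant is nonzero, so $Q$ has no smooth structure. The infinite cyclic cover $M$ of $Q$ is connected and noncompact, so by Quinn's theorem it has a smooth structure, and hence a real-analytic one. A generator $f$ of the covering group is non-trapping. If $f$ were conjugate to a $C^1$ diffeomorphism, then $Q$ would have a $C^1$ structure, and therefore a smooth structure, which is impossible.

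One case remains open. We do not know whether each non-trapping homeomorphism of a four-manifold that is isotopic to a diffeomorphism is conjugate to a diffeomorphism. Proposition~\ref{P: local} and case (iii) of Theorem~\ref{T: main} hold in dimension four, and our proof lacks only the approximation provided by Theorem~\ref{T: smoothing}(a).

\end{document}
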